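\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathfrak X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\HC}{\mathsf{HH}^{\mathrm{conv}}}
\newcommand{\HHc}{\mathrm{HH}^{\mathrm{conv}}}
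\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}
\title{Convergent Hochschild Homology and Loop Spaces of Analytic Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let \(\X\) be a complex analytic Artin stack with a Stein atlas \(Y\), and let \(A\) be the commutative Fr\'echet dg algebra of differential forms along the fibres of \(Y\to\X\). We complete the Hochschild complex of \(A\) by admitting series of words that converge with the weights \(1/n!\), and we compute the result. If the fibres are contractible, it is the complex of functions on the whole derived loop stack of \(\X\), with no completion along the constant loops. The stabilisers are arbitrary, and \(\X\) may be singular, subject to a uniform bound on its singularities. The theorem applies to every complex manifold and, in any bounded range of degrees, to every quotient of a complex manifold by a complex Lie group.
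\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Hochschild complex of a commutative algebra is the algebra of functions on the derived loop space of its spectrum, and the Hochschild-Kostant-Rosenberg Theorem rewrites these functions as differential forms. Kelly, Kremnizer and Mukherjee \cite{KKM} developed this picture for complete bornological algebras. By gluing, they identified the loop stack of a derived analytic scheme of characteristic zero with its shifted tangent stack. As they point out, gluing does not reach stacks, since a loop need not lift to an atlas. They propose to follow Ben-Zvi and Nadler \cite{BN} and complete along the constant loops. Hochschild homology defined by descent from affines likewise sees only this completion \cite[Theorem B.3.1]{Mun}. For the classifying stack of a group, one is then left with the Taylor series of class functions at the identity. For Deligne-Mumford stacks the remaining loops can be restored using the inertia stack \cite{FPSS}.

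We show that, over \(\C\), the functions on the \emph{whole} loop stack \(\cL\X\) of an Artin stack are computed by the Hochschild complex of one commutative dg algebra, provided that chains are allowed to be convergent series. Let \(Y\to\X\) be a Stein atlas with contractible fibres, \(G\rightrightarrows Y\) its groupoid, and \(\fa\) the Lie algebroid of \(G\). The algebra in question is the Chevalley-Eilenberg algebra
\[A=\Gamma(Y,\Omega^\bullet_{Y/\X})=\Gamma(Y,\Lambda^\bullet\fa^*),\]
and a word of length \(n\) is given the weight \(1/n!\). Thus infinitesimal data recover loops that are far from constant, including those in other components of the stabilisers. No construction that is invariant under quasi-isomorphisms can do this: for projective space, \(A\) is quasi-isomorphic to \(\C\).

The weight comes from Chen's iterated integrals \cite{Chen}, which compute the cohomology of loop spaces of simply connected manifolds; see \cite{RW} for a recent discussion of that hypothesis. More restrictive growth conditions occur in entire cyclic theory \cite{Con,GJP,GL}. At the other extreme, the direct product completion satisfies an HKR theorem for dg manifolds \cite{LSX}. Our proof borrows Milnor's broken paths \cite[\S16]{Mil}, Tate's resolutions \cite{Tate}, the holonomy series of a flat superconnection \cite{Chen,AS}, and the van Est double complex \cite{Cr}. Its main new step is a chain map that doubles the radius of convergence of the bar construction. This turns a local Cauchy estimate into a global statement.

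The plan of the article is the following.

Section \ref{sec:prelim} fixes conventions. In Section \ref{sec:conv} we define the convergent Hochschild complex \(\HC(A,M)\) and prove the doubling lemma. In Sections \ref{sec:short} and \ref{sec:res} we replace the coefficients \(M\) by forms on chains of short arrows of \(G\), and we prove the Cauchy estimate.

Section \ref{sec:geom} contains the main results. Let \(\cC\) be the complex of sheaves on \(G\) whose stalk at \(g\) is the chain complex of the space of paths from the unit to \(g\) in a source fibre. A coherent \(A\)-bimodule \(M\) is a sheaf \(\cM\) on \(Y\times Y\), and we write \(\cD_\cM\) for its derived pull-back to \(G\). The first theorem assumes nothing about the fibres of the atlas. The condition of \emph{bounded singularities} (Definition \ref{def:bdd}) holds for Stein manifolds, affine varieties, and relatively compact Stein open sets in any complex space.

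\begin{theorem}\label{thm:A}
Let \(G\rightrightarrows Y\) be a smooth groupoid of complex spaces, where \(Y\) is Stein with bounded singularities. For every coherent bimodule \(M\) there is an equivalence
\[\HC(A,M)\simeq\RHom_{\C_G}(\cC,\cD_\cM).\]
In particular, \(\HHc_0(A,\cO(Y\times Y))\) is the space of holomorphic functions on the source-simply connected groupoid of \(\fa\).
\end{theorem}

For \(M=A\), the right-hand side is identified with functions on loops.

\begin{theorem}\label{thm:B}
In the same situation, let \(\X=[Y/G]\).
\begin{enumerate}
\item If the fibres of \(Y\to\X\) are contractible, then
\[\HC(A)\simeq R\Gamma(\cL\X,\cO).\]
\item If the fibres are \(m\)-connected, \(m\ge1\), and \(\cO_{\cL\X}\) lies in cohomological degrees \(\ge-\nu\), then \(\HHc_{-i}(A)\cong H^i(\cL\X,\cO)\) for \(i<m-\nu\).
\end{enumerate}
\end{theorem}

In Section \ref{sec:ex} we construct such atlases, with the following outcome.

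\begin{corollary}\label{cor:C}
\begin{enumerate}
\item Every complex manifold \(X\) has a Stein atlas for which
\[\HHc_n(A)\cong\bigoplus_q H^q(X,\Omega_X^{n+q})\qquad(n\in\mathbb Z).\]
\item Let a complex Lie group \(H\) act holomorphically on a complex manifold \(Z\). For every \(i_0\), the stack \([Z/H]\) has a Stein atlas for which \(\HHc_{-i}(A)\cong H^i(\cL[Z/H],\cO)\) whenever \(i\le i_0\). If \(Z\) is a point, this group in degree zero consists of all holomorphic class functions on \(H\).
\end{enumerate}
\end{corollary}

Section \ref{sec:further} records what remains open.

\section{Preliminaries from Analytic Geometry}\label{sec:prelim}

\subsection{Conventions}
Complex spaces are Hausdorff, second countable, finite-dimensional and possibly non-reduced. A morphism is \emph{smooth} if it is locally a projection with a polydisc as fibre. Gradings are cohomological and commutators are graded. A graded Fr\'echet space is topologised as the product of its components. Accordingly, the completed projective tensor product is
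\[(P\hot P')^n=\prod_{i+j=n}P^i\hot P'^j.\]
Relative tensor products are Hausdorff quotients of this one. Maps and homotopies between Fr\'echet complexes are continuous.

Besides Cartan's Theorems A and B, we use the following standard facts.

\begin{enumerate}
\item[(F1)] The sections of a coherent sheaf on a Stein space form a nuclear Fr\'echet space. Its topology is defined by seminorms \(q\) with \(q(fx)\le p(f)q(x)\), for suitable submultiplicative seminorms \(p\) on functions. The tensor product of two such modules over a Stein algebra is the space of sections of their external product on the fibre product (see \cite[Chapter 4]{EP}).
\item[(F2)] A short exact sequence of nuclear Fr\'echet spaces stays exact after tensoring with any Fr\'echet space.
\item[(F3)] If \(f\colon S'\to S\) is smooth and \(\cF\) is coherent on \(S\), then \(f^{-1}\cF\to f^*\cF\otimes\Omega^\bullet_{S'/S}\) is a quasi-isomorphism \cite[I.2.23]{Del}.
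\item[(F4)] If this \(f\) has relative dimension \(l\), then \(f^{-1}\) has the left adjoint \(f_\sharp=Rf_![2l]\) on complexes of sheaves of vector spaces. The stalks of \(f_\sharp\C\) are the chain complexes of the fibres \cite[\S3.3]{KS}. Unbounded complexes are allowed, since our spaces have finite dimension.
\end{enumerate}

\subsection{Groupoids and loops}
Let \(s,t\colon G\rightrightarrows Y\) be a groupoid with \(s,t\) smooth of relative dimension \(r\), and put \(\X=[Y/G]\). The fibres of \(Y\to\X\) are the source fibres of \(G\). A complex space \(S\) that is smooth over \(\X\) has a relative de Rham algebra \(\Omega_{S/\X}\), functorially for all maps over \(\X\). If \(S\) is smooth over \(Y\), it is the Chevalley-Eilenberg algebra of the pull-back Lie algebroid. We put
\[\cA=\Omega_{Y/\X},\qquad A=\Gamma(Y,\cA),\qquad \cA^e=\cA\boxtimes\cA .\]
As a graded algebra, \(\Omega_{G/\X}=\Lambda(s^*\fa^*\oplus t^*\fa^*)=(s,t)^*\cA^e\).

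Let \(G_k\) be the space of \(k\) composable arrows, with \(G_0=Y\). The pull-back of the derived loop stack \(\cL\X=\X\times_{\X\times\X}\X\) to \(G_k\) is the derived complex space
\[I_k=G_k\times^{h}_{G_k\times G_k}G_{2k+1}.\]
Its structure sheaf is the derived pull-back to \(G_{2k+1}=G_k\times_\X G_k\) of the structure sheaf of the diagonal. By descent,
\begin{equation}\label{eq:descent}
R\Gamma(\cL\X,\cO)=\Tot_k R\Gamma(I_k,\cO_{I_k}).
\end{equation}
This is all that we need from derived geometry.

\begin{definition}\label{def:bdd}
The space \(Y\) has \emph{bounded singularities} if, for each \(i\), the dimension of \(\Tor_i^{\cO_{Y,y}}(\C,\C)\) is bounded independently of \(y\in Y\).
\end{definition}

From Section \ref{sec:short} on, \(Y\) is Stein with bounded singularities.

\section{Convergent Hochschild Homology}\label{sec:conv}

\subsection{Convergent chains}
In this section \(A\) is any unital, locally multiplicatively convex Fr\'echet dg algebra in degrees \([0,r]\). Its topology is defined by \emph{admissible} seminorms: sums \(p\) of continuous seminorms on the \(A^i\) such that \(p(aa')\le p(a)p(a')\) and \(p(da)\le p(a)\). Indeed, \(p_0+p_0\circ d\) is admissible if \(p_0\) is such a sum and is submultiplicative. We write \(A_p\) for the Banach completion.

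A letter of a word \([a_1|\cdots|a_n]\in A[1]^{\hot n}\) is \emph{exceptional} if its degree in \(A\) is not one.

\begin{definition}
Let \(T(A)\) be the graded Fr\'echet space of families \((w_{n,k})\), where \(w_{n,k}\) lies in the summand of \(A[1]^{\hot n}\) with exactly \(k\) exceptional letters, such that
\[\sum_{n}\frac{p^{\otimes n}(w_{n,k})}{n!}<\infty\qquad\text{for every \(k\) and every admissible \(p\)}.\]
The \emph{convergent Hochschild complex} of a Fr\'echet dg bimodule \(P\) is
\[\HC(A,P)=P\hot T(A),\]
with the usual differential. We write \(\HC(A)=\HC(A,A)\) and \(\HHc_n=H^{-n}\HC\).
\end{definition}

The differential is continuous. On words of length \(n\) it has \(O(n)\) terms, each changing \(n\) by at most one and \(k\) by at most two, and polynomial factors in \(n\) are absorbed by replacing \(p\) with \(2p\).

\begin{example}
If \(A\) lies in degree zero, we recover the completed Hochschild complex. If \(A=\C\oplus\C\xi\) with \(\xi\) of degree one, the cycle \(\sum c_n[\xi|\cdots|\xi]\) converges exactly when \(\sum c_nz^n/n!\) is entire. The direct sum and direct product complexes give polynomials and formal power series instead.
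\end{example}

Let \(B=A\hot T(A)\hot A\) be the convergent bar construction, with augmentation \(\eps\colon B\to A\). Writing \(P_\natural\) for the quotient of \(P\) by the closure of its commutators with \(A\), we have \(\HC(A,P)=(P\hot_AB)_\natural\). So \(\eps\) induces a map
\[\pi\colon\HC(A,P)\to P_\natural .\]
To fix signs, write \(a_0[a_1|\cdots|a_n]a_{n+1}\) as \(a_0\tau a_1\tau\cdots\tau a_{n+1}\), where \(\tau\) has degree \(-1\) and \(d\tau=1\). This identifies the cone of \(\eps\) with a completion of the dg algebra \(A\langle\tau\rangle\).

For \(R>0\), define \(T_R(A_p)\) by the conditions \(\sum_n\varrho^n\|w_{n,k}\|/n!<\infty\) for all \(k\) and all \(\varrho<R\). Put
\[B_R=B_R(A_p)=A_p\hot T_R(A_p)\hot A_p .\]
Then \(T(A)\) is the limit of the \(T_R(A_p)\), and has dense image in each of them.

\subsection{Doubling the radius of convergence}

\begin{lemma}\label{lem:double}
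\begin{enumerate}
\item The bimodule maps \(\eps\otimes1\) and \(1\otimes\eps\) from \(B_R\hot_{A_p}B_R\) to \(B_R\) are homotopic.
\item There is a chain map of bimodules \(\mu\colon B_R\hot_{A_p}B_R\to B_{2R}\) with \(\eps\mu=\eps\otimes\eps\).
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplication in \(A_p\langle\tau\rangle\) gives a map
\[h(a[w]a'[w']a'')=\pm\, a[w|a'|w']a''\]
with \([d,h]=\eps\otimes1-1\otimes\eps\). It is continuous because \((i+j+1)!\ge i!\,j!\). This proves (1).

Let \(i,j\) denote the lengths of \(w,w'\), and let \(\Pi\) be the projection onto the components with \(i>j\). Put
\[\mu=1\otimes\eps+[d,h\Pi].\]
This is a chain map, and \(\eps\mu=\eps\otimes\eps\) because \(\eps h=0\). If \(i\ge j+2\), then \(\Pi\) fixes the component \((i,j)\) and its differential, so there \(\mu=\eps\otimes1=0\). If \(i<j\), then \(\Pi\) kills both, so there \(\mu=1\otimes\eps=0\).

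Thus \(\mu\) is supported on the components with \(i-j\in\{0,1\}\). On these, with \(n=i+j\), it is a sum of \(O(n+1)\) maps of norm at most one. They land in length \(n\) or \(n+1\), and change the number of exceptional letters by a bounded amount. Since \(\binom ni\ge2^n/(n+1)\), we have
\[\frac{(2\varrho)^n}{n!}\le(n+1)\,\frac{\varrho^i}{i!}\,\frac{\varrho^j}{j!}.\]
The polynomial factors are absorbed by increasing \(\varrho<R\) slightly. Hence \(\mu\) is continuous into \(B_{2R}\).
\end{proof}

\subsection{A continuation principle}

\begin{lemma}\label{lem:ML}
Let \((C_N)\to(C'_N)\) be a map of towers of Fr\'echet complexes. Suppose that
\[\colim_N\Hom(C'_N,D)\to\colim_N\Hom(C_N,D)\]
is a quasi-isomorphism for every Banach space \(D\). Then \(\holim C_N\to\holim C'_N\) is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Passing to cones, we may assume that \(C'_N=0\). By induction on the length of the target, every chain map from \(C_N\) to a bounded Banach complex becomes null-homotopic on some \(C_{N'}\).

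Choose increasing fundamental sequences of seminorms \((q_{N,j})_j\) on the \(C_N\). We take each to be a finite sum of seminorms on homogeneous components, and we arrange that, for fixed \(j\), the differentials and transition maps are contractive. The completions \(C_{N,j}\) are bounded Banach complexes. The maps \(C_{N,j+1}\to C_{N,j}\) have dense image, so \(C_N\simeq\holim_jC_{N,j}\) by the Mittag-Leffler theorem. Hence \(\holim_NC_N\simeq\holim_NC_{N,N}\). A null-homotopy of \(C_{N'}\to C_{N,N}\) extends by continuity to some \(C_{N',j}\). So the tower \(H^*(C_{N,N})\) is pro-zero.
\end{proof}

\begin{definition}
A Fr\'echet dg bimodule \(E\) with a map \(\eps\colon E\to A\) \emph{has local holonomy} if, for every admissible \(p\), there are \(R>0\) and a chain map of bimodules \(\theta\colon E\to B_R(A_p)\) compatible with the augmentations.
\end{definition}

Write \(E^N\) for the \(N\)-th tensor power of \(E\) over \(A\). These form a tower, by applying \(\eps\) to the last factor.

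\begin{proposition}\label{prop:cont}
Let \(E\) have local holonomy, let \(M\) be a Fr\'echet dg bimodule, and put \(P^N=M\hot_AE^N\). Assume that the topology of each \(P^N\) is defined by seminorms \(q\) satisfying \(q(axa')\le p(a)q(x)p(a')\), with \(p\) admissible and depending on \(q\). Then
\[\pi\colon\holim_N\HC(A,P^N)\to\holim_NP^N_\natural\]
is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Fix \(P=P^N\), and put \(P_p=A_p\hot_AP\hot_AA_p\). By the assumption, a map from \(\HC(A,P)\) to a Banach space factors through
\[C_{p,R}=(P_p\hot_{A_p}B_R)_\natural\]
for some \(p\) and \(R\). Likewise, a map from \(P_\natural\) factors through some \((P_p)_\natural\). By density, these factorisations are unique.

Fix \(p\) and \(R\). Applying Lemma \ref{lem:double}(2) repeatedly to \(\theta\), we get an integer \(l\) and a chain map of bimodules \(\theta_l\colon E^l\to B_R\), compatible with the augmentations. Let
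\[\lambda=1\otimes\theta_l\colon P^{N+l}_\natural\to C_{p,R}.\]
Then \(\pi\lambda\) is the transition map to \((P_p)_\natural\). Next, consider
\[\HC(A,P^{N+l})=(P\hot_AE^l\hot_AB)_\natural\to(P_p\hot_{A_p}B_R\hot_{A_p}B_R)_\natural .\]
Applying \(\eps\) to the second copy of \(B_R\) gives \(\lambda\pi\), and applying it to the first gives the transition map to \(C_{p,R}\). These are homotopic by Lemma \ref{lem:double}(1).

So a Banach-valued cocycle \(f\) on \(\HC(A,P)\) becomes cohomologous to \((f\lambda)\pi\) at stage \(N+l\). If \(f'\) is a cocycle on \(P_\natural\) with \(f'\pi=gd\), then \(f'\) becomes \((g\lambda)d\) at that stage. Now apply Lemma \ref{lem:ML}.
\end{proof}

\section{Chains of Short Arrows}\label{sec:short}

We return to \(A=\Gamma(Y,\cA)\).

\begin{definition}
A \emph{coherent bimodule} is a bounded dg \(\cA^e\)-module \(\cM\) whose terms are coherent on \(Y\times Y\). We write \(M\) for its global sections, and let the first factor act on the right and the second on the left. The bimodule \(A\) corresponds to \(\Delta_*\cA\).
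\end{definition}

\subsection{Short arrows}
Write \(\fa\) as a direct summand of a trivial bundle. Then each \(v\in\fa_y\) extends to a section of \(\fa\), depending holomorphically on \(v\). Flowing from \(1_y\) for unit time along the corresponding right-invariant vector field identifies a neighbourhood of the zero section in \(\fa\) with a neighbourhood of the units in \(G\), over \(Y\). If \(\varphi\) is a sufficiently large plurisubharmonic exhaustion of \(Y\), this neighbourhood contains
\[W=\{v\in\fa:|v|\,e^{\varphi}<1\},\]
where the norm is that of the trivial bundle. The space \(W\) is Stein and its source fibres are balls. We regard it as an open subset of \(G\).

Let \(Z_N\subset G_N\) be the Stein space of \(N\) composable arrows in \(W\), with \(Z_0=Y\). Appending a unit embeds \(Z_N\) in \(Z_{N+1}\). For \(N\ge1\), composition is a smooth map \(e_N\colon Z_N\to G\), compatible with these embeddings. Put
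\[\cK^N=\Omega_{Z_N/\X},\qquad K^N=\Gamma(Z_N,\cK^N).\]
The first and last points of a chain make \(K^N\) an \(A\)-bimodule. By (F1), it is the \(N\)-th tensor power of \(K=K^1\) over \(A\).

\subsection{A Poincar\'e lemma with convergent coefficients}

\begin{proposition}\label{prop:poincare}
For every coherent bimodule and every \(N\ge1\), restriction is a quasi-isomorphism
\[\HC(A,M\hot_AK^N)\to\HC(A,M\hot_AK^{N-1}).\]
\end{proposition}

\begin{proof}
For \(u\in[0,1]\), let \(\sigma_u\colon Z_N\to Z_N\) multiply the last arrow by \(u\). Let \(\iota\) be contraction with the corresponding Euler vector field. Restriction is a split surjection of Fr\'echet spaces, with kernel \(P\hot T(A)\), where \(P=\ker\sigma_0^*\subset M\hot_AK^N\). On \(P\), the operator
\[\kappa=\int_0^1\iota\,\sigma_u^*\,\frac{du}u\]
satisfies \([d,\kappa]=1\) and \(\iota\kappa=\kappa^2=0\). It is linear over \(K^{N-1}\) and for the left action of \(A\).

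Let \(\phi_1,\phi_0\colon A\to K^N\) be the pull-backs from the last and the penultimate point, and put \(\psi=\phi_1-\phi_0\). The differential of \(P\hot T(A)\) is \(D_0+\beta\), where \(D_0\) is the Hochschild differential for the right action through \(\phi_0\), and
\[\beta(\omega[a_1|\cdots|a_n])=\pm\,\omega\psi(a_1)[a_2|\cdots|a_n].\]
Since \(\phi_0\) factors through \(K^{N-1}\), we have \([D_0,\kappa]=1\). Therefore
\[[D_0+\beta,\kappa]=(1+\beta\kappa)(1+\kappa\beta).\]
If \(1+\kappa\beta\) is invertible, then so is \(1+\beta\kappa\). In that case \(P\hot T(A)\) has a null-homotopic automorphism, and is acyclic. It remains to prove that \(\sum_j(-\kappa\beta)^j\) converges.

We have \((\kappa\beta)^j(\omega[a_1|\cdots|a_n])=\pm\,\omega_j[a_{j+1}|\cdots|a_n]\), where \(\omega_0=\omega\) and \(\omega_i=\kappa(\omega_{i-1}\psi(a_i))\). If \(i\ge2\) and \(a_i\) has degree zero, then \(\omega_i=0\), because \(\iota\kappa=0\). Each letter of degree at least two raises the degree in \(P\), which is bounded. So the number of exceptional letters removed is bounded independently of \(j\).

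By (F1), \(P\) has a fundamental system of seminorms \(q\) with \(q(\omega x)\le q(\omega)q'(x)\), for suitable seminorms \(q'\) on \(K^N\). Replacing \(q,q'\) by \(q+q\iota\) and \(q'+q'\iota\), we may also assume that \(q(\iota\omega)\le q(\omega)\). The path \(u\mapsto\sigma_u^*\psi(a)\) is smooth and vanishes at \(0\), so \(q'(\sigma_u^*\psi(a))\le u\,p(a)\) for all sufficiently large admissible \(p\). Hence
\[q(\sigma_u^*\omega_i)\le p(a_i)\int_0^uq(\sigma_v^*\omega_{i-1})\,dv,\]
and by induction
\[q(\omega_j)\le\frac{p(a_1)\cdots p(a_j)}{j!}\,\sup_uq(\sigma_u^*\omega).\]
Since \(\sum_j1/(j!\,(n-j)!)=2^n/n!\), the series converges in the seminorms defined by \(q\) and \(p\). It is bounded by the seminorms defined by \(\sup_uq\sigma_u^*\) and \(2p\).
\end{proof}

\section{Resolutions and Local Holonomy}\label{sec:res}

To apply Proposition \ref{prop:cont}, we replace \(K\) by a bimodule that is topologically free on the right. We keep the differential a derivation, since the Cauchy estimate needs an operator of first order.

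\subsection{A Tate resolution}
The diagonal of \(Y\times Y\) has a resolution \((\cO_{Y\times Y}[\eta],\delta)\) by a free graded commutative algebra with finitely many generators \(\eta\) in each negative degree. To see this, adjoin generators degree by degree. The local number of generators of the next homology sheaf is bounded in terms of the ranks constructed so far and one of the numbers in Definition \ref{def:bdd}. A coherent sheaf with such a bound on a finite-dimensional Stein space is generated by finitely many sections \cite{Kr}.

Pull this resolution back along the smooth map \(t\times1\colon W\times Y\to Y\times Y\), and put
\[\cE=(s\times1)^*\cA^e\,[\eta].\]
We call the number of factors from \(\fa^*\) the \emph{weight}; it is at most \(2r\). Restriction to the graph of \(t\) gives a surjection \(\cE\to\cK^1\) of graded \(\cA^e\)-algebras, whose kernel \(\cJ\) is \(\delta\)-acyclic. Derivations below are analytic, so they are determined locally by their values on coordinates and free generators.

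\begin{lemma}\label{lem:Q}
There is a derivation \(Q\) of \(\cE\), of degree one and square zero, such that \(Q-\delta\) raises the weight and \(\cA^e\to\cE\to\cK^1\) are chain maps.
\end{lemma}

\begin{proof}
Let \(\mathfrak D\) be the complex of derivations of \(\cE\) that vanish on \(\cA^e\) and take values in \(\cJ\), with differential \([\delta,-]\). Restricting derivations to the subalgebras with generators of degree \(\ge-i\) presents \(\mathfrak D\) as the limit of a tower of surjections. The bottom term is \(\Gamma(T_{W/Y}\otimes\cJ)\), and the kernels are finite sums of shifts of \(\Gamma(\cJ)\). By Theorem B, \(\mathfrak D\) is acyclic in each weight.

Since \(s\times1\) is smooth, there is locally a derivation \(Q_1\) of degree and weight one that extends \(d\) on \(\cA^e\), lifts \(d\) on \(\cK^1\), and kills the \(\eta\). The choices form a torsor under a coherent sheaf, so \(Q_1\) exists globally. Start with \(Q=\delta+Q_1\). Then \(Q^2\in\mathfrak D\) raises the weight. As \([Q,Q^2]=0\), its component of lowest weight is a cycle, say \([\delta,X]\) with \(X\in\mathfrak D\) of the same weight. Replacing \(Q\) by \(Q-X\) removes that component and changes only those of higher weight. After finitely many steps \(Q^2=0\).
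\end{proof}

Let \(E=(\Gamma(W\times Y,\cE),Q)\), with the augmentation \(E\to K\to A\). As a graded algebra,
\[E=V\hot A,\qquad V=\Gamma(W,\Lambda s^*\fa^*)[\eta].\]
The tensor power \(E^N\) is the space of sections of a sheaf \(\cE^N\) on \(W^N\times Y\).

\begin{proposition}\label{prop:EK}
For every coherent bimodule, the map
\[\HC(A,M\hot_AE^N)\to\HC(A,M\hot_AK^N)\]
is a quasi-isomorphism.
\end{proposition}

\begin{proof}
The augmented Tate resolution is exact and bounded above, and its terms are flat over the first factor of \(Y\times Y\). So it stays exact after any base change in that factor, also with coherent coefficients. By induction on \(N\) and Theorem B, the kernel \(J\) of the surjection \(M\hot_AE^N\to M\hot_AK^N\) is therefore \(\delta\)-acyclic.

Filter \(J\) by the weight plus the degree in \(M\). This filtration is finite, and its graded pieces are bounded above exact complexes \(J'\) of nuclear \(\cO(Y)\)-bimodules. By (F2), the functor \(\HC(A,-)\) is exact on nuclear bimodules. It thus suffices to show that \(\HC(A,J')\) is acyclic.

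The quotient of \(J'\) by a canonical truncation is a finite extension of cones of identity maps. The functor sends such cones to contractible complexes. Finally, by our convention on graded tensor products, \(\HC(A,J')\) is the limit of the resulting tower of surjections of acyclic complexes.
\end{proof}

\subsection{The holonomy series}

\begin{proposition}\label{prop:hol}
The bimodule \(E\) has local holonomy.
\end{proposition}

\begin{proof}
Evaluation at a point of \(Y\) is a map of dg algebras \(A\to\C\). It induces a differential on \(V=E\hot_A\C\). Let \(d_0\) be the tensor product differential on \(V\hot A\), and put \(\alpha=Q-d_0\). This derivation vanishes on both copies of \(A\), and \([d_0,\alpha]+\alpha^2=0\).

We first work formally. Complete \(V\hot A\langle\tau\rangle\) with respect to the number of \(\tau\)'s. Extend \(\alpha\) to be right \(A\langle\tau\rangle\)-linear, and let \(\tau\) act by left multiplication on \(A\langle\tau\rangle\), so that \([d_0,\tau]=1\). Put
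\[S=\sum_{n\ge0}(-1)^n\tau(\alpha\tau)^n=\tau-\tau\alpha S .\]
The second expression shows that \(X=[d_0+\alpha,S]-1\) satisfies \(X=-\tau\alpha X\). Hence \(X=0\). Restricted to \(E\), the contraction \(S\) is thus a chain map of bimodules from \(E\) to its tensor product with the formally completed bar construction, and it splits \(1\otimes\eps\). Let \(\theta\) be its composite with the augmentation of \(E\). Up to sign, the part of \(\theta(v\otimes1)\) of length \(n\) is obtained by iterating \(\alpha\colon V\to V\hot A\) a total of \(n\) times and then applying \(\eps\colon V\to A\).

Fix an admissible \(p\). We must show that \(\theta\) converges in some \(B_R(A_p)\). The seminorm \(p\) is dominated by a finite sum of seminorms on small open sets \(Y'\subset Y\), and \(\alpha\) is linear over the source. So we may work over one such \(Y'\), on which \(\fa\) is trivial and over which \(W\) contains a polydisc of radius \(2\varrho_0\) with coordinates \(z_1,\dots,z_r\).

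Expand \(v\in V\) in monomials in the \(z_l\), the \(\eta\) and a frame of \(\fa^*\). For \(0\le\varrho\le\varrho_0\), let \(\|v\|_\varrho\) be the \(\ell^1\)-sum of the coefficients, measured by a fixed submultiplicative seminorm on \(\cO(Y')\), with each \(z_l\) given the weight \(\varrho\). These seminorms are submultiplicative, and \(\|v\|_0\) bounds \(\eps(v)\) on \(Y'\). We extend them to \(V\hot A_p^{\hot n}\) as projective tensor seminorms. Now
\[\alpha=\sum_{l=1}^r\alpha(z_l)\,\partial_{z_l}+\sum_\eta\alpha(\eta)\,\partial_\eta .\]
The second sum is bounded on each \(V^i\). Cauchy's inequality for the first sum gives
\[\|\alpha v\|_{\varrho'}\le\Bigl(\frac c{\varrho-\varrho'}+c_i\Bigr)\|v\|_\varrho\qquad(v\in V^i,\ \varrho'<\varrho\le\varrho_0),\]
where \(c>0\) \emph{does not depend on \(i\)}.

Producing a letter of degree \(j\) changes the degree in \(V\) by \(1-j\), and \(\eps\) kills negative degrees. So only the \(V^i\) with \(-k\le i\le r\) occur in the computation of the component \(\theta_{n,k}\) of length \(n\) with \(k\) exceptional letters. Let \(c'_k\) be the largest of the corresponding \(c_i\). Lowering the radius from \(\varrho_0\) to \(0\) in \(n\) equal steps, we obtain
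\[\|\theta_{n,k}(v)\|\le\Bigl(\frac{cn}{\varrho_0}+c'_k\Bigr)^n\|v\|_{\varrho_0}\le e^{c'_k\varrho_0/c}\Bigl(\frac{ec}{\varrho_0}\Bigr)^nn!\,\|v\|_{\varrho_0}.\]
Thus \(R=\varrho_0/(ec)\) works for all \(k\) at once. Take the least such value over the finitely many sets \(Y'\).
\end{proof}

\section{Comparison with the Loop Stack}\label{sec:geom}

\subsection{Passage to sheaves}
Let \(\cM\) be a coherent bimodule. Resolve it by the free dg \(\cA^e\)-modules on local homogeneous sections, and divide each by its part above the top degree of \(\cM\). This gives a resolution \(\cM_\bullet\to\cM\) by dg \(\cA^e\)-modules that are flat over \(\cO_{Y\times Y}\) and lie in a fixed finite range of degrees. Suppressing inverse images of sheaves, we define
\[\cD_\cM=\Tot(\cM_\bullet\otimes_{\cA^e}\Omega_{G/\X}).\]
The filtration by the internal degree of \(\cM_\bullet\) is finite, with graded pieces \(L(s,t)^*\cM^j[-j]\).

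\begin{lemma}\label{lem:sheaf}
For \(N\ge1\) there are equivalences \((M\hot_AE^N)_\natural\simeq R\Gamma(Z_N,e_N^{-1}\cD_\cM)\), compatible with the transition maps.
\end{lemma}

\begin{proof}
By (F1) and Theorem B, the left-hand side is \(R\Gamma(W^N\times Y,\cM\otimes_{\cA^e}\cE^N)\). Consider the maps of bounded above complexes
\[\cM\otimes_{\cA^e}\cE^N\leftarrow\cM_\bullet\otimes_{\cA^e}\cE^N\to\cM_\bullet\otimes_{\cA^e}\cK^N\leftarrow e_N^{-1}\cD_\cM .\]
They commute with the transition maps. The first is a quasi-isomorphism because \(\cE^N\) is a flat graded \(\cA^e\)-module. For the other two, filter by the internal degree of \(\cM_\bullet\). On graded pieces they become
\[\cO_{Y\times Y}\otimes_{\cA^e}\cE^N\to\Omega_{Z_N/G}\leftarrow e_N^{-1}\cO_G,\]
tensored with bounded above flat complexes of \(\cO_{Y\times Y}\)-modules. Here the left map is a quasi-isomorphism by the weight filtration, as in Proposition \ref{prop:EK}, and the right map by (F3).
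\end{proof}

\subsection{Paths}
Put \(\cC=\hocolim_Ne_{N\sharp}\C\). It has an augmentation \(\cC\to\C_G\).

\begin{lemma}\label{lem:paths}
The stalk \(\cC_g\) computes the homology of the space of paths from \(1_{s(g)}\) to \(g\) in \(F=s^{-1}(s(g))\).
\end{lemma}

\begin{proof}
By (F4), the stalk computes \(\colim_NH_*(e_N^{-1}(g))\). A point of \(e_N^{-1}(g)\) is a chain \(x_0=1,x_1,\dots,x_N=g\) in \(F\) with \(x_i\in Wx_{i-1}\). The pairs \((x,x')\) with \(x'\in Wx\) form an open neighbourhood of the diagonal of \(F\), and each is joined by a radial path inside \(Wx\). Put \(u_i=1-2^{-i}\). To a chain we associate the path that runs through the \(i\)-th radial segment during \([u_{i-1},u_i]\), and is constant after \(u_N\). This is compatible with increasing \(N\).

Given a compact family of paths, sampling at any sequence of times of small enough mesh gives a family of chains. Such sequences with a fixed number of terms form a convex set. For small mesh, the paths associated with these chains are uniformly close to a reparametrisation of the original family, and hence homotopic to it. So the map on homology is surjective.

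For injectivity, it suffices to deform a compact family of chains, after increasing its length, into a fine sampling of its associated paths. Do the following for \(i=N,\dots,1\). As \(u\) decreases from \(u_i\) to \(u_{i-1}\), sample at the times \(u_0,\dots,u_{i-1},u\), followed by a fine subdivision of \([u,1]\). These samples are chains, because the \(i\)-th segment lies in \(Wx_{i-1}\). Between two stages, adjust the fine subdivision by convexity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We have
\begin{align*}
\HC(A,M)&\simeq\holim_N\HC(A,M\hot_AK^N)&&\text{by Proposition \ref{prop:poincare},}\\
&\simeq\holim_N\HC(A,M\hot_AE^N)&&\text{by Proposition \ref{prop:EK},}\\
&\simeq\holim_N\,(M\hot_AE^N)_\natural&&\text{by Propositions \ref{prop:cont} and \ref{prop:hol},}\\
&\simeq\holim_NR\Gamma(Z_N,e_N^{-1}\cD_\cM)&&\text{by Lemma \ref{lem:sheaf},}\\
&\simeq\RHom_{\C_G}(\cC,\cD_\cM)&&\text{by (F4).}
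\end{align*}
The assumption on seminorms in Proposition \ref{prop:cont} holds by (F1).

For \(\cM=\cO_{Y\times Y}\) we have \(\cD_\cM\simeq\cO_G\). The source-simply connected groupoid \(\widetilde G\) consists of the homotopy classes of paths starting at a unit in a source fibre. It is \'etale over \(G\), though possibly not Hausdorff. By Lemma \ref{lem:paths}, the maps \(Z_N\to\widetilde G\) identify \(H^0(\cC)\) with the free sheaf of vector spaces on \(\widetilde G\). Since \(\cC\) lies in degrees \(\le0\), the group in degree zero is \(\Hom(H^0(\cC),\cO_G)=\cO(\widetilde G)\).
\end{proof}

\subsection{Functions on loops}
Write \(\cD\) for \(\cD_\cM\) when \(\cM=\Delta_*\cA\). Its graded pieces are \(\cO_{I_0}\otimes\Lambda^j\fa^*[-j]\), so it is the relative de Rham complex of \(I_0\to\cL\X\). The next lemma is a form of the van Est theorem.

\begin{lemma}\label{lem:vanest}
There is a map \(R\Gamma(\cL\X,\cO)\to R\Gamma(G,\cD)\). It is an equivalence in case (1) of Theorem \ref{thm:B}. In case (2) it induces isomorphisms in degrees \(\le m-\nu\).
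\end{lemma}

\begin{proof}
Let \(\cD_k\) be the complex \(\cD\) formed for the atlas \(G_k\). It is supported on \(I_k\), and its graded pieces are \(\cO_{I_k}\otimes\Omega^j_{G_k/\X}[-j]\). Free resolutions truncated at a fixed internal degree are functorial, and for each \(k\) the resulting tower of complexes is eventually constant up to quasi-isomorphism. Taking its homotopy limit makes \(X^k=R\Gamma(I_k,\cD_k)\) a cosimplicial object in complete filtered complexes.

The cosimplicial module \(\Omega^1_{G_k/\X}=\bigoplus_{i=0}^k\mathrm{pr}_i^*\fa^*\) is \(\cO\)-linearly contractible. The homotopy assigns to \(\gamma\colon[k]\to[1]\) the projection onto the summands with \(\gamma(i)=1\); compare \cite[Lemma 2.15]{BdJ}. It passes to positive exterior powers, to their tensor products with \(\cO_{I_k}\), and to cohomology. So \(\Tot\mathrm{gr}^jX^\bullet=0\) for \(j>0\). By \eqref{eq:descent}, \(\Tot X^\bullet\simeq R\Gamma(\cL\X,\cO)\). The map of the lemma is \(\Tot X^\bullet\to X^0\).

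Let \(f\colon I_k\to I_0\) be the projection at a vertex. We claim that \(f^{-1}\cD\to\cD_k\) is a quasi-isomorphism. The first page of the spectral sequence of \(\cD_k\) consists of the complexes \(\pi_i\cO_{I_k}\otimes\Omega^\bullet_{G_k/\X}\), whose differentials satisfy the Leibniz rule. As \(f\) is smooth, \(\pi_i\cO_{I_k}=f^*\pi_i\cO_{I_0}\). Filter these complexes by the number of factors from \(\fa^*\) at the chosen vertex. On the underlying complex spaces, the map becomes \(f^{-1}\cF\to f^*\cF\otimes\Omega^\bullet_{I_k/I_0}\) with \(\cF\) coherent. The claim follows from (F3).

The fibres of \(f\) are products of source fibres. In case (1), (F4) shows that all vertex maps \(X^0\to X^k\) are equivalences. So \(X^\bullet\) is homotopically constant. In case (2), \(\cD\) lies in degrees \(\ge-\nu\), and the fibre of \(f_\sharp\C\to\C\) lies in degrees \(\le-m-1\). So the vertex maps are isomorphisms in degrees \(\le m-\nu\), and the truncation of \(X^\bullet\) to these degrees is homotopically constant. The remaining part and its totalisation lie in degrees \(>m-\nu\).
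\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let \(\cC'\) be the fibre of \(\cC\to\C_G\). Theorem \ref{thm:A} gives an exact triangle
\[R\Gamma(G,\cD)\to\HC(A)\to\RHom_{\C_G}(\cC',\cD).\]
In case (1), the path spaces of Lemma \ref{lem:paths} are contractible, so \(\cC'=0\). In case (2) they are \((m-1)\)-connected. Then \(\cC'\) lies in degrees \(\le-m\), and the third term lies in degrees \(\ge m-\nu\). In both cases, Lemma \ref{lem:vanest} completes the proof.
\end{proof}

\section{Examples}\label{sec:ex}

The following construction is Grauert's \cite{Gr1}. Stein atlases with contractible fibres were used to compute coherent cohomology in \cite{EGW}.

\begin{proposition}\label{prop:atlas}
Every complex manifold has a Stein atlas with contractible fibres. If a complex Lie group \(H\) acts on a complex manifold \(Z\), then \([Z/H]\) has a Stein atlas with \(m\)-connected fibres for every \(m\).
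\end{proposition}

\begin{proof}
The diagonal is totally real in \(X\times\overline X\). Choose a smooth tubular neighbourhood whose fibres lie in the slices \(\{x\}\times\overline X\), with fibre coordinate \(v\) and a fibre metric. Then \(|v|^2\) is strictly plurisubharmonic near the diagonal. So is \(\varphi(x)+\lambda(x)|v|^2\), for an exhaustion \(\varphi\) of \(X\) and a sufficiently large function \(\lambda\). If \(\epsilon\colon X\to(0,1)\) is small in the strong \(C^2\)-topology, then
\[\varphi+\lambda|v|^2-\log(\epsilon-|v|^2)\]
is a strictly plurisubharmonic exhaustion of \(Y=\{|v|^2<\epsilon\}\). Thus \(Y\) is Stein, and the projection \(Y\to X\) is a holomorphic submersion that is smoothly a bundle of balls.

For the second claim, thicken a skeleton of \(BH\) to a manifold with an \((m+1)\)-connected map to \(BH\). Replace this manifold by a homotopy equivalent Stein manifold \cite{Gr1}. By the Oka principle \cite{Gr2}, the pulled-back universal bundle has a holomorphic structure. Its total space \(U\) is \(m\)-connected. The complex manifold \(X=(Z\times U)/H\) is an atlas of \([Z/H]\) with fibre \(U\). Apply the first claim to \(X\).
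\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
For (1), combine Proposition \ref{prop:atlas} and Theorem \ref{thm:B}(1) with the HKR decomposition \(\cO_{\cL X}\simeq\bigoplus_j\Omega_X^j[j]\) for complex manifolds \cite{BF}. For (2), the stack \(\cL[Z/H]\) has the atlas \(Z\times^h_{Z\times Z}(H\times Z)\). So Theorem \ref{thm:B}(2) applies with \(\nu=\dim Z\), and it suffices to take \(m>i_0+\dim Z\).
\end{proof}

\begin{example}
Let \(X'\) be any compact complex subspace of a complex manifold \(X\). Restricting the atlas of Proposition \ref{prop:atlas} to \(X'\) gives a Stein atlas with contractible fibres and bounded singularities. So the Hochschild homology of \(X'\) is the convergent Hochschild homology of a commutative dg algebra. This includes all projective schemes over \(\C\).
\end{example}

\begin{example}
Let a simply connected solvable complex Lie group \(H\) act on an affine variety \(Y\), possibly singular. Since \(H\) is contractible, Theorem \ref{thm:B} gives
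\[\HC\bigl(\cO(Y^{\mathrm{an}})\otimes\Lambda\mathfrak h^*\bigr)\simeq R\Gamma(\cL[Y^{\mathrm{an}}/H],\cO).\]
For \(H=\C\), the algebra is the two-term complex given by a complete vector field. Here \(I_0\) is the derived space of pairs \((y,z)\) such that the flow at time \(z\) fixes \(y\). It contains every periodic orbit together with its periods, whereas formal loops see only \(z=0\).
\end{example}

\section{Further Directions}\label{sec:further}

\subsection{Products and the circle action}
Theorem \ref{thm:B} is an equivalence of complexes. We have not compared the shuffle product and Connes' operator with the product of functions and with loop rotation. Such a comparison would express equivariant cyclic homology, including its delocalised part, through a single commutative algebra.

\subsection{Derived stacks and other Banach rings}
The loop stack is derived here, but \(\X\) itself is an ordinary \(1\)-stack. Proposition \ref{prop:cont} uses no geometry, so it may also serve for higher and derived stacks. The restriction to \(\C\) is more serious: Proposition \ref{prop:poincare} integrates over an interval, and Lemma \ref{lem:double} uses the Archimedean size of binomial coefficients. In particular, the geometric HKR problem over \(\mathbb Z\) raised in \cite{KKM} is not addressed by these methods.

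\end{document}
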